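\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\kk}{\Bbbk}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wR}{\widehat{R}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\td}{tr.deg}
\DeclareMathOperator{\rr}{rat.rk}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{An elementary proof of Izumi's Theorem for Abhyankar valuations}
\author{Claude}
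\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Rond and M. Spivakovsky characterized the Abhyankar valuations with archimedean semigroup on analytically irreducible local domains by two properties: the valuation topology is linearly equivalent to the $\m$-adic one, and the graded algebra is weakly noetherian. Their proof rests on the theorem of Izumi and Rees on divisorial valuations. We give a short direct proof, valid in all characteristics, which does not use that theorem. The main step compares the values of the Galois conjugates of an element integral over a power series ring, by means of traces and unique factorization in a polynomial ring. The theorem of Izumi and Rees is obtained as a corollary.
\end{abstract}

\subjclass[2020]{Primary: 13A18. Secondary: 13B05, 13J10}

\maketitle

\section{Introduction}

Let $(R,\m,\kk)$ be a noetherian local domain of dimension $d$, with fraction field $\K\neq R$ and completion $\wR$. Recall that $R$ is \emph{analytically irreducible} if $\wR$ is a domain. Let $\nu:\K^*\twoheadrightarrow\Gamma$ be a valuation \emph{centered in} $R$, that is, $\nu\geq0$ on $R$ and $\nu>0$ on $\m$. Write $\kk_\nu$ for its residue field, and set $\rr\nu=\dim_\Q(\Gamma\otimes\Q)$ and $\td_\kk\nu=\td_\kk\kk_\nu$. By \cite[Theorem 1]{Ab},
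\begin{equation}\label{abh}
\rr\nu+\td_\kk\nu\leq d.
\end{equation}
One calls $\nu$ an \emph{Abhyankar valuation} when equality holds, and \emph{divisorial} when moreover $\Gamma=\Z$. The theorem of S. Izumi \cite{Iz} and D. Rees \cite{Re} says that any two divisorial valuations centered in an analytically irreducible $R$ are bounded on $R$ by constant multiples of each other. This paper concerns its extension to Abhyankar valuations.

Put $\Phi=\nu(R\setminus\{0\})$ and $\eps=\nu(\m)=\min\{\nu(f)\mid f\in\m\}$, and let
\[
Q_l=\{f\in R\mid\nu(f)\geq l\eps\},\qquad
\gr_\nu R=\bigoplus_{\alpha\in\Phi}
\frac{\{f\in R\mid\nu(f)\geq\alpha\}}{\{f\in R\mid\nu(f)>\alpha\}}.
\]

\begin{definition}
The semigroup $\Phi$ is \emph{archimedean} if each non-zero element of $\Phi$ has multiples exceeding any given element of $\Phi$. (The rank of $\nu$ may then still be greater than one.)
\end{definition}

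\begin{definition}
The $\nu$-adic and $\m$-adic topologies are \emph{linearly equivalent} if, for some integer $r\geq1$, we have $Q_{rl}\subset\m^l$ for every $l\in\N$.
\end{definition}

\begin{definition}
The algebra $\gr_\nu R$ is \emph{weakly noetherian} if, for some $e\in\N$, it has $e$ elements algebraically independent over $\kk$ and
\[
F(l)=\sum_{0\leq\alpha\leq l\eps}\dim_\kk(\gr_\nu R)_\alpha
\]
is at most a polynomial of degree $e$ in $l$.
\end{definition}

Our aim is a simple proof of the following theorem of G. Rond and M. Spivakovsky.

\begin{theorem}[\cite{RS}]\label{main}
For $R$ and $\nu$ as above, the following are equivalent:
\begin{enumerate}
\item $R$ is analytically irreducible, $\Phi$ is archimedean and $\rr\nu+\td_\kk\nu=d$;
\item the $\nu$-adic and $\m$-adic topologies are linearly equivalent and $\gr_\nu R$ is weakly noetherian.
\end{enumerate}
\end{theorem}

The proof occupies Part \ref{S2}. In Part \ref{S3} we deduce the theorem of Izumi and Rees.

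\medskip
The substance of Theorem \ref{main} is that (1) implies linear equivalence. In \cite{RS} this is reduced, through an estimate for norms, to the theorem of Izumi and Rees. The original proofs of the latter pass to dimension two and use intersection theory on a resolution of singularities. Other proofs are in \cite{HS} and \cite{Be}. Over a base field there are also approaches through key polynomials \cite{Mo} and through dual complexes \cite{BFJ}. For real Abhyankar valuations on smooth varieties, stronger statements have been obtained from multiplier ideals \cite{ELS} and from test ideals \cite{Da}.

We keep the elementary outer part of the argument of \cite{RS}: the computation of $\td_\kk\gr_\nu R$, the implication (2)$\implies$(1), and the idea of working in a normal extension of a power series ring $S\subset\wR$ on which the valuation is monomial. These steps are proved again below, in shorter form. The new ingredient is Lemma \ref{key}, which takes the place of both the norm estimate and the theorem of Izumi and Rees. It says that the conjugates of an element integral over $S$ have linearly comparable values.

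The reason is as follows. If these values have a large gap, let $u$ be the product of the conjugates below the gap. For a suitable $t$, taken from a fixed finite list, the elements $u,ut,ut^2,\dots$ have the same initial forms as their traces, up to a high exponent. So these initial forms are polynomials. But the initial form of $t$ is not a polynomial, and a polynomial of small degree cannot clear a high power of its denominator.

The last observation is a quantitative form of the classical proof that a factorial domain is completely integrally closed, and sorting conjugates by value is familiar from Newton polygons. The estimate is akin to the Liouville inequalities of Rond \cite{Ro} and of Ito and Izumi \cite{II}, which were deduced from Izumi's Theorem. Here the deduction runs in the opposite direction.

\subsection{Conventions}

For a valuation $w$ of a field $E$ and a subring $T\subset E$, the graded ring $\gr_wT$ is defined as above. It is a graded subring of the domain $\gr_wE$. The initial form of $f\in E^*$ is written $\bar f$. Initial forms are multiplicative, and $\bar f=\bar g$ if and only if $w(f-g)>w(f)$. We set $w(0)=\infty$ and use multi-index notation.

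Apart from \eqref{abh}, we use only textbook facts: dimension theory, Galois theory, the extension of real valuations to algebraic extensions, the Artin--Rees lemma, and Cohen's structure theorem in the following form \cite[Theorem 29.4 and its proof]{Ma}. Let $x_1,\dots,x_d$ be a system of parameters of a complete noetherian local domain $T$, with $x_1=p$ if $T$ has mixed characteristic $(0,p)$. Then $T$ is finite over a complete regular local subring $S$ which has the same residue field $\kk$ and has $x_1,\dots,x_d$ as regular parameters. In equal characteristic, $S=\kk[[x_1,\dots,x_d]]$.

\section{Proof of Theorem \ref{main}}\label{S2}

Two facts hold for every $\nu$ centered in $R$. First, $F(l)$ is the colength of the ideal $\{f\in R\mid\nu(f)>l\eps\}$, which lies between $\m^{l+1}$ and $Q_l$. Hence
\begin{equation}\label{lengths}
\len(R/Q_l)\leq F(l)\leq\len(R/\m^{l+1}).
\end{equation}
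The second is the following.

\begin{lemma}\label{trdeg}
We have $\td_\kk\gr_\nu R=\rr\nu+\td_\kk\nu$.
\end{lemma}

\begin{proof}
The domains $\gr_\nu R$ and $\gr_\nu\K$ have the same fraction field, and $(\gr_\nu\K)_0=\kk_\nu$. Choose elements $z_i\in\K^*$ whose values form a basis of $\Gamma\otimes\Q$. Distinct monomials in the $\bar z_i$ have distinct degrees, so the $\bar z_i$ are algebraically independent over $\kk_\nu$. For $f\in\K^*$, some positive power of $\bar f$ has the same degree as a Laurent monomial in the $\bar z_i$, and is therefore a $\kk_\nu$-multiple of it. Thus the $\bar z_i$ form a transcendence basis over $\kk_\nu$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}}, (2)$\implies$(1).
By hypothesis, $\nu(f)<rl\eps$ whenever $f\in R\setminus\m^l$. Since $\bigcap_l\m^l=0$ and $\eps$ is the least non-zero element of $\Phi$, the semigroup $\Phi$ is archimedean.

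Let $f,g\in\wR$ be non-zero. Choose $l$ with $f,g\notin\m^l\wR$, and $f',g'\in R$ congruent to $f,g$ modulo $\m^{2rl}\wR$. Then $\nu(f'g')<2rl\eps$, so $f'g'\notin\m^{2rl}$, and $fg\neq0$. Thus $\wR$ is a domain.

Let $e$ be as in the definition of a weakly noetherian algebra. By \eqref{lengths} we have $\len(R/\m^l)\leq F(rl)=O(l^e)$, so $d\leq e$. Lemma \ref{trdeg} and \eqref{abh} give $e\leq\rr\nu+\td_\kk\nu\leq d$, so equality holds throughout.

\medskip
\noindent(1)$\implies$(2).
By Lemma \ref{trdeg} and \eqref{lengths}, $\gr_\nu R$ is weakly noetherian, with $e=d$. The rest of this part proves linear equivalence.

\medskip
\noindent\textit{Claim.} The ring $R$ has a system of parameters $x_1,\dots,x_d$ whose initial forms are algebraically independent over $\kk$, with $x_1=p$ in mixed characteristic $(0,p)$.

\begin{proof}[Proof of Claim]
Take $0\neq x_1\in\m$, equal to $p$ in mixed characteristic. As $\bar x_1$ has positive degree, it is transcendental over $\kk$. The initial forms of elements of $\m$ generate $\gr_\nu R$, so by Lemma \ref{trdeg} we can complete $\bar x_1$ to a transcendence basis $\bar x_1,\dots,\bar x_d$ with $x_i\in\m$.

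Now modify $x_i$ for $i=2,\dots,d$ in turn. Take $N$ with $N\eps>\nu(x_i)$. The minimal primes of $(x_1,\dots,x_{i-1})$ are pairwise incomparable and differ from $\m$. By prime avoidance, some $y\in\m^N$ lies in exactly those of them which do not contain $x_i$. Replace $x_i$ by $x_i+y$, which has the same initial form and lies in none of these primes. At the end, $(x_1,\dots,x_d)$ has height $d$.
\end{proof}

By the independence of the $\bar x_i$, every finite sum whose coefficients $c_\alpha$ are zero or units of $R$ satisfies
\begin{equation}\label{monomial}
\nu\Big(\sum c_\alpha x^\alpha\Big)=\min\{\nu(x^\alpha)\mid c_\alpha\neq0\}.
\end{equation}

We pass to a real valuation on the completion. Since $\Phi$ is archimedean and generates $\Gamma$, each $\gamma\in\Gamma$ lies between two integer multiples of $\eps$. Hence
\[
\rho(\gamma)=\sup\{a/b\mid a,b\in\Z,\ b>0,\ a\eps\leq b\gamma\}
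\]
defines a non-decreasing homomorphism $\rho:\Gamma\to\mathbb R$ with $\rho(\eps)=1$. The real valuation $v=\rho\circ\nu$ is at least $l$ on $Q_l$, and in particular on $\m^l$. It therefore extends by continuity to a map $v:\wR\to[0,\infty]$ with $v(fg)=v(f)+v(g)$ and $v(f+g)\geq\min\{v(f),v(g)\}$. Formula \eqref{monomial} holds for $v$. By approximation modulo $\m^l\wR$ for large $l$, it also holds for $v$ and infinite sums whose coefficients are zero or units of $\wR$.

By Cohen's theorem, the domain $\wR$ is finite over a complete regular local subring $(S,\n,\kk)$ with $\n=(x_1,\dots,x_d)$. Every element of $S$ is a sum $\sum c_\alpha x^\alpha$ whose coefficients are zero or units of $S$. Put $\mu=\max_iv(x_i)$, so that $1\leq v(x_i)\leq\mu$. From \eqref{monomial} we read off:
\begin{enumerate}
\item[(a)] $v$ is finite on $S\setminus\{0\}$, where it takes only finitely many values below any given bound;
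\item[(b)] if $s\in S$ and $v(s)\geq\mu l$, then $s\in\n^l$;
\item[(c)] $A:=\gr_vS$ is a polynomial ring $\kk[\bar x_1,\dots,\bar x_d]$, and for $0\neq s\in S$ the polynomial $\bar s$ has total degree at most $v(s)$.
\end{enumerate}
In (c) and from now on, initial forms are taken with respect to $v$.

Every non-zero element of the domain $\wR$ divides a non-zero element of $S$, namely the constant term of an integral equation of least degree. So $v$ is finite on $\wR\setminus\{0\}$. Extend it to a real valuation of an algebraic closure $\Omega$ of the fraction field of $\wR$.

Let $\LL$ be the fraction field of $S$, and let $q$ be the inseparable degree over $\LL$ of the fraction field of $\wR$ (so $q=1$ in characteristic zero). Choose a finite Galois extension $\M\subset\Omega$ of $\LL$ containing $f^q$ for all $f\in\wR$. Let $G=\Gal(\M/\LL)$ and let $B$ be the integral closure of $S$ in $\M$. Then $B$ is stable under $G$, spans $\M$ over $\LL$, and contains all the $f^q$. Moreover $v\geq0$ on $B$, and $B\cap\LL=S$ because $S$ is normal.

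We first treat elements all of whose conjugates have large value.

\begin{lemma}\label{all}
There is $c\in\N$ such that, for all $f\in\wR$ and $l\in\N$,
\[
\min_{\sigma\in G}v(\sigma(f^q))\geq\mu q(l+c+d)\quad\Longrightarrow\quad f\in\m^l\wR.
\]
\end{lemma}

\begin{proof}
Consider the additive maps $\varphi:S\to S$ with $\varphi(s^qa)=s\varphi(a)$ for all $s,a\in S$. No non-zero element is killed by all of them. Indeed, for $q=1$ we may take the identity. For $q>1$ we have $S=\kk[[x_1,\dots,x_d]]$, and we may take the usual Cartier operators
\[
\sum_\alpha c_\alpha x^\alpha\longmapsto\sum_\gamma\lambda(c_{\beta+q\gamma})^{1/q}x^\gamma,
\]
where $\beta\in\{0,\dots,q-1\}^d$ and $\lambda:\kk\to\kk^q$ is $\kk^q$-linear. Also $\varphi(\n^{q(j+d)})\subset\n^j$ for every $j$, since a monomial of degree $q(j+d)$ is divisible by the $q$-th power of a monomial of degree $j$.

For $b\in B$, the map $f\mapsto\varphi(\Tr_{\M/\LL}(bf^q))$ from $\wR$ to $S$ is $S$-linear. The trace form is non-degenerate, so no non-zero $f$ is killed by all these maps. As $\wR$ is a torsion-free $S$-module of finite rank, finitely many of them define an injection $\psi:\wR\to S^N$. The Artin--Rees lemma gives $c$ with $\psi^{-1}(\n^{l+c}S^N)\subset\n^l\wR$ for all $l$.

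If $f$ satisfies the stated inequality, each $\Tr_{\M/\LL}(bf^q)$ has value at least $\mu q(l+c+d)$, so it lies in $\n^{q(l+c+d)}$ by (b). Hence $\psi(f)\in\n^{l+c}S^N$ and $f\in\n^l\wR\subset\m^l\wR$.
\end{proof}

The main step is to pass from one conjugate to all of them.

\begin{lemma}\label{key}
There is $C>0$ such that every non-zero $g\in B$ satisfies
\[
\max_{\sigma\in G}v(\sigma g)\leq C\Big(1+\min_{\sigma\in G}v(\sigma g)\Big).
\]
\end{lemma}

\begin{proof}
We first show that \emph{each proper subgroup $H$ of $G$ fixes a non-zero $t_H\in B$ whose initial form is not in $A$}. Since $\M^H\neq\LL$, there is $t\in B^H\setminus S$. Suppose that $\overline{t-s}\in A$ for every $s\in S$. Then we can choose $s_1,s_2,\ldots\in S$ successively so that $s_j$ has the same initial form as $t-s_1-\dots-s_{j-1}$. The values $v(s_j)=v(t-s_1-\dots-s_{j-1})$ increase strictly, so they tend to infinity by (a). By (b), the series $\sum s_j$ converges to an element $s$ of the complete ring $S$. Then $v(t-s)=\infty$, so $t=s\in S$, a contradiction. Hence some $t-s$ will serve as $t_H$. Fix these finitely many elements, and a number $h\geq0$ with $v(t_H)\leq h$ for all $H$.

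Now let $0\neq g\in B$. Number the elements $\sigma_1,\dots,\sigma_n$ of $G$ so that the values $v_j=v(\sigma_jg)$ are non-decreasing. Fix $j$ with $1\leq j<n$, and put
\[
I=\{\sigma_1,\dots,\sigma_j\},\qquad
H=\{\tau\in G\mid\tau I=I\},\qquad
u=\prod_{\sigma\in I}\sigma g.
\]
The subgroup $H$ fixes $u$, and it is proper because $\emptyset\neq I\neq G$. If $\tau\notin H$, then $\tau I\not\subset I$, so $v(\tau u)\geq v_{j+1}$. Put $t=t_H$ and $e=\lfloor v(u)\rfloor+1$. We claim that
\begin{equation}\label{gap}
v_{j+1}\leq v(ut^e).
\end{equation}

Suppose not. For $0\leq i\leq e$, consider the trace
\[
\Tr_{\M^H/\LL}(ut^i)=\sum_{\tau H\in G/H}\tau(u)\,\tau(t)^i\ \in S.
\]
The term $ut^i$ has value less than $v_{j+1}$, and all the other terms have value at least $v_{j+1}$. So the trace has initial form $\bar u\,\bar t^{\,i}$, and therefore
\[
\bar u,\ \bar u\,\bar t,\ \dots,\ \bar u\,\bar t^{\,e}\in A.
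\]
In particular $\bar t=a/b$ for coprime polynomials $a,b\in A$, and $b$ is not constant since $\bar t\notin A$. By unique factorization, $b^e$ divides $\bar u$. Now (c) gives $e\leq\deg\bar u\leq v(u)$, contrary to the choice of $e$. This proves \eqref{gap}.

Put $V_j=1+v_1+\dots+v_j$, so that $V_j=1+v(u)$. By \eqref{gap} we have $v_{j+1}\leq v(u)+eh\leq(h+1)V_j$, that is, $V_{j+1}\leq(h+2)V_j$. This holds for every $j<n$, so
\[
v_n\leq V_n\leq(h+2)^{n-1}(1+v_1).\qedhere
\]
\end{proof}

To finish, choose an integer $r\geq C(1+\mu q(1+c+d))$. Let $l\geq1$ and $0\neq f\in Q_{rl}$. Then
\[
v(f^q)\geq v(f)\geq rl\geq C\big(1+\mu q(l+c+d)\big).
\]
By Lemma \ref{key}, all the conjugates of $f^q$ have value at least $\mu q(l+c+d)$. By Lemma \ref{all}, $f\in\m^l\wR\cap R=\m^l$. Thus $Q_{rl}\subset\m^l$, and Theorem \ref{main} is proved.\qed

\section{Applications}\label{S3}

No form of Izumi's Theorem was used above, so we obtain new proofs of its two classical versions. For $0\neq f\in R$, let $\m(f)=\max\{l\mid f\in\m^l\}$.

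\begin{corollary}\label{IR}
Let $R$ be analytically irreducible and let $\nu$ be a real Abhyankar valuation centered in $R$. There is $D>0$ such that
\[
\nu(f)\leq D\,\m(f)\leq D\,\frac{\nu'(f)}{\nu'(\m)}
\]
for all $0\neq f\in R$ and all real valuations $\nu'$ centered in $R$. For divisorial $\nu$ and $\nu'$ this is the theorem of Izumi and Rees.
\end{corollary}

\begin{proof}
The second inequality is clear, and so is the first when $f$ is a unit. Let $l=\m(f)\geq1$ and take $r$ from Theorem \ref{main}. Since $f\notin\m^{l+1}$, we have $\nu(f)<r(l+1)\eps\leq2r\eps l$.
\end{proof}

\begin{corollary}[\cite{Iz}, \cite{Re}]
If $R$ is analytically irreducible, there is $a>0$ such that $\m(fg)\leq a(\m(f)+\m(g))$ for all non-zero $f,g\in R$.
\end{corollary}

\begin{proof}
Completion preserves orders, so we may assume that $R$ is complete, and hence finite over a regular local subring $(S,\n)$. Extend the $\n$-adic valuation of $S$ to a real valuation $\nu$ of $\K$. It is centered in $R$, with $\rr\nu=1$ and $\td_\kk\nu=d-1$. Corollary \ref{IR} gives
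\[
\nu(\m)\,\m(fg)\leq\nu(f)+\nu(g)\leq D(\m(f)+\m(g)).\qedhere
\]
\end{proof}

\end{document}
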